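\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\GRR}{\mathrm{GRR}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}

\numberwithin{equation}{section}

\title{A short proof that almost all Cayley graphs are graphical regular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary and self-contained proof of the conjecture of Babai, Godsil, Imrich and Lov\'asz on the proportion of graphical regular representations (GRRs) among Cayley graphs, which was first proved by Xia and Zheng. The proof also yields a stronger estimate: if a group of large order $r$ is neither abelian of exponent greater than $2$ nor generalized dicyclic, then the proportion of its Cayley graphs that are not GRRs is at most $2^{-r/300}$. This is best possible up to the constant in the exponent.
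\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. Given a group $R$ and $S\subseteq R$, the \emph{Cayley digraph} $\Cay(R,S)$ has the elements of $R$ as vertices and the pairs $(u,v)$ with $vu^{-1}\in S$ as arcs. We permit $1\in S$, and we speak of a \emph{Cayley graph} when $S=S^{-1}$. Right multiplications preserve arcs, so we may regard $R$ as a regular subgroup of $\Aut(\Cay(R,S))$. When there are no other automorphisms, $\Cay(R,S)$ is a \emph{digraphical regular representation} (DRR) of $R$, and if in addition $S=S^{-1}$, it is a \emph{graphical regular representation} (GRR) of $R$.

A non-abelian group $R$ is \emph{generalized dicyclic} if it has an abelian subgroup $A$ of index $2$ and an element $x\notin A$ of order $4$ with $x^{-1}ax=a^{-1}$ for every $a\in A$. Let us call $R$ \emph{exceptional} if it is generalized dicyclic, or abelian of exponent greater than $2$. Exceptional groups have no GRRs. By a theorem completed by Godsil~\cite{Godsil}, only thirteen other groups have none, and Babai~\cite{Babai} showed that just five groups lack a DRR.

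Much more than existence is true. Morris and Spiga~\cite{MS} proved the conjecture of Babai and Godsil that almost all Cayley digraphs are DRRs, and their estimate was later improved in~\cite{GSX}. For graphs, write $P(R)$ for the proportion of sets $S$, among all inverse-closed subsets of $R$, for which $\Cay(R,S)$ is a GRR. The following appears as~\cite[Conjecture~2.1]{BG}.

\begin{conjecture}[Babai-Godsil-Imrich-Lov\'asz]\label{conj}
As $R$ ranges over non-exceptional groups, $P(R)\to1$ as $|R|\to\infty$.
\end{conjecture}

Building on~\cite{MMS,MS,Spiga}, Xia and Zheng~\cite[Theorem~1.3]{XZ} settled the conjecture in a quantitative form.

\begin{theorem}[Xia-Zheng]\label{thm:XZ}
There is an absolute constant $c_0$ such that every non-exceptional group $R$ of order $r\geq c_0$ satisfies
\[
P(R)\geq1-2^{-\frac{r^{0.499}}{8\log_2^3r}+\log_2^2r+3}.
\]
\end{theorem}

Their proof goes through the O'Nan-Scott types of primitive groups, and it depends on the classification of finite simple groups through results of~\cite{Lubotzky,MS}. We prove the following stronger theorem, using nothing beyond cosets, centralizers and averaging.

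\begin{theorem}\label{thm:main}
Every non-exceptional group $R$ of order $r\geq2$ satisfies
\[
P(R)\geq1-2^{-\frac{r}{288}+4\sqrt{r}\log_2^{3/2}r}.
\]
In particular, there is an absolute constant $c_0$ such that $P(R)\geq1-2^{-r/300}$ whenever $r\geq c_0$.
\end{theorem}

Theorem~\ref{thm:XZ} follows, since $r/300>r^{0.499}$ for large $r$. In the other direction, $\Cay(R,\emptyset)$ is not a GRR when $r\geq3$, so that $1-P(R)\geq2^{-r}$. Hence $1-P(R)=2^{-\Theta(r)}$.

The two corollaries drawn in~\cite{XZ} improve accordingly. The first concerns the set $\CG(R)$ of isomorphism classes of Cayley graphs on $R$ and its subset $\GRR(R)$ of classes of GRRs.

\begin{corollary}\label{cor:unlabeled}
If $R$ is a non-exceptional group of large enough order $r$, then
\[
|\GRR(R)|/|\CG(R)|\geq1-2^{-r/300}.
\]
\end{corollary}

The second is a quantitative form of a conjecture of Xu~\cite{Xu}. Here $\Cay(R,S)$ is called \emph{normal} if $R\trianglelefteq\Aut(\Cay(R,S))$.

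\begin{corollary}\label{cor:normal}
Let $R$ be a group of large enough order $r$, not of the form $\mathrm{Q}_8\times\mathrm{C}_2^m$ with $m\geq0$. Then $\Cay(R,S)$ is normal for a proportion at least $1-2^{-r/300}$ of the inverse-closed subsets $S$ of $R$.
\end{corollary}

A part of the same argument reproves the theorem of Morris and Spiga, again with an exponential bound.

\begin{theorem}\label{thm:DRR}
Let $R$ be any group of order $r\geq2$. Then $\Cay(R,S)$ is a DRR for a proportion at least $1-2^{-\frac{r}{8}+4\sqrt{r}\log_2^{3/2}r}$ of the subsets $S$ of $R$.
\end{theorem}

Our starting point, as in~\cite{BG,MS,XZ}, is that a fixed overgroup $G>R$ acts on only an exponentially small proportion of the Cayley graphs on $R$. The difficulty in those papers is that $G$ varies with $S$. We neither count the groups $G$ nor analyze their structure. Instead we fix a set $X$ of about $\sqrt{r\log r}$ vertices with $XX^{-1}=R$. The restriction to $X$ of a \emph{random} element of $G$ already imposes, on average, linearly many independent conditions on $S$, while there are only $2^{o(r)}$ maps from $X$ to $R$. This observation, made precise in Section~\ref{sec:reduction}, is the main new point. It allows a union bound in the spirit of Erd\H{o}s and R\'enyi~\cite{ER}. For abelian groups, a probabilistic proof that random Cayley graphs have only the obvious automorphisms is contained in the work of Fox, Sauermann and Wei~\cite{FSW}.

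The one group-theoretic ingredient is Proposition~\ref{prop:moved}. It is a form of a theorem of Spiga~\cite{Spiga}, which says that a fixed $G>R$ acts on a proportion at most $2^{-r/96}$ of the Cayley graphs on a non-exceptional group $R$. Spiga derives this from a detailed study of transitive groups with many suborbits of size at most $2$. In Section~\ref{sec:suborbits} we give a direct proof of about a page, which recovers the same constant. That proof may be viewed as a robust version of the determination of the colour-preserving automorphisms of complete Cayley graphs~\cite{BDS,LS}.

\section{Preliminaries}\label{sec:prelim}

From now on $R$ is a group of order $r\geq2$, identified with the group of right multiplications $\rho_w\colon x\mapsto xw$ in $\Sym(R)$. The symbol $x^g$ always means the image of $x\in R$ under the permutation $g$, and $G_1$ is the stabilizer of $1\in R$ in a group $G\leq\Sym(R)$. We call $[x]=\{x,x^{-1}\}$ the \emph{inverse pair} of $x$, even if $x=x^{-1}$. The inverse pairs partition $R$. If $\mathbf{c}(R)$ denotes their number, then $R$ has $2^{\mathbf{c}(R)}$ inverse-closed subsets.

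The first lemma is a standard covering argument. Kozma and Lev~\cite{KL} removed the logarithm by means of the classification of finite simple groups, but we do not need this.

\begin{lemma}\label{lem:basis}
There is a subset $X$ of $R$ with $XX^{-1}=R$ and $|X|\leq4\sqrt{r\log_2r}$.
\end{lemma}

\begin{proof}
Let $k=\lceil\sqrt{r\ln r}\,\rceil$, so that $k\leq r$ and $k\leq2\sqrt{r\log_2r}$. Fix $Y\subseteq R$ of size $k$, and choose $z_1,\dots,z_k\in R$ independently and uniformly at random. For a given $x\in R$, the probability that no $xz_i$ lies in $Y$ is $(1-k/r)^k<e^{-k^2/r}\leq1/r$. Thus for some choice of $z_1,\dots,z_k$, every $x\in R$ has the form $yz_i^{-1}$ with $y\in Y$. Take $X=Y\cup\{z_1,\dots,z_k\}$.
\end{proof}

Next we record two familiar facts about overgroups of a regular group.

\begin{lemma}\label{lem:orbital}
Let $R<G\leq\Sym(R)$.
\begin{enumerate}[{\rm(a)}]
\item Let $u,v\in R$. For every $g\in G$, the element $v^g(u^g)^{-1}$ lies in the orbit $(vu^{-1})^{G_1}$. If $g$ is uniformly distributed on $G$, then this element is uniformly distributed on that orbit.
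\item The fixed points of $G_1$ form a proper subgroup of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $R$ is regular, we can write $\rho_ug=h\rho_w$ with unique $h\in G_1$ and $w\in R$, and $g\mapsto(h,w)$ is a bijection from $G$ to $G_1\times R$. Applying both sides to $1$ and to $vu^{-1}$ gives $u^g=w$ and $v^g=(vu^{-1})^hw$. Hence $v^g(u^g)^{-1}=(vu^{-1})^h$, and (a) follows.

If $G_1$ fixes $x$ and $y$, then (a) with $(u,v)=(y,xy)$ gives $(xy)^g=xy^g=xy$ for all $g\in G_1$. So the fixed points form a subgroup, which is proper because $G_1\neq1$.
\end{proof}

We say that a map $\varphi\colon R\to R$, not necessarily a bijection, \emph{respects} a subset $S$ of $R$ if
\[
x\in S\iff\varphi(x)\in S\quad\text{for all }x\in R.
\]

\begin{lemma}\label{lem:count}
Let $\varphi\colon R\to R$ be a map such that $\varphi(x)\notin[x]$ for at least $m$ elements $x$ of $R$. Then $\varphi$ respects at most $2^{\mathbf{c}(R)-m/4}$ inverse-closed subsets of $R$.
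\end{lemma}

\begin{proof}
Form a graph on the $\mathbf{c}(R)$ inverse pairs by joining $[x]$ to $[\varphi(x)]$ for each $x$ with $\varphi(x)\notin[x]$. At least $m/2$ vertices are not isolated, so there are at most $\mathbf{c}(R)-m/4$ components. An inverse-closed set respected by $\varphi$ contains either all or none of the inverse pairs in each component.
\end{proof}

\section{Suborbits and inverse pairs}\label{sec:suborbits}

For $R<G\leq\Sym(R)$, let
\[
M(G)=\{x\in R: x^{G_1}\nsubseteq[x]\}.
\]
The aim of this section is to show that $M(G)$ is large.

\begin{proposition}\label{prop:moved}
If $R$ is non-exceptional and $R<G\leq\Sym(R)$, then $|M(G)|\geq r/24$.
\end{proposition}

For $s,k\in R$, we say that $s$ \emph{inverts} $k$ if $s^{-1}ks=k^{-1}$. We shall recognize generalized dicyclic groups by the next lemma, a variant of the classical argument for automorphisms that send most elements to their inverses.

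\begin{lemma}\label{lem:index2}
Let $K$ be a proper subgroup of $R$ with $K\nleq\Z(R)$. Suppose that, for each $k\in K$, fewer than $r/6$ elements of $R\setminus K$ fail to invert $k$. Then $K$ is abelian of index $2$, and every element of $R\setminus K$ inverts every element of $K$.
\end{lemma}

\begin{proof}
Take $k\in K\setminus\Z(R)$. The elements inverting $k$ form a coset of the proper subgroup $\Cen_R(k)$, so there are at most $r/2$ of them. Hence $r-|K|<r/2+r/6$. This gives $|K|>r/3$, and so $K$ has index $2$.

Now let $k,\ell\in K$ be arbitrary. Since $|R\setminus K|=3\cdot r/6$, some element of $R\setminus K$ inverts all three of $k$, $\ell$ and $k\ell$. Thus $k^{-1}\ell^{-1}=(k\ell)^{-1}$, and $K$ is abelian. Consequently all elements of $R\setminus K$ act on $K$ in the same way by conjugation. Each $k\in K$ is inverted by one of them, and therefore by all of them.
\end{proof}

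\begin{proof}[Proof of Proposition~\ref{prop:moved}]
Write $M=M(G)$ and suppose that $|M|<r/24$. Let $H$ be the set of fixed points of $G_1$, a proper subgroup of $R$ by Lemma~\ref{lem:orbital}(b), and let $J=R\setminus(H\cup M)$. Every $t\in J$ satisfies $t^{G_1}=\{t,t^{-1}\}$ and $t^2\neq1$. Since $|H|+|M|<r$, the set $J$ is nonempty. So $R$ has exponent greater than $2$ and, being non-exceptional, is non-abelian.

We claim that if $t\in J$ and $st^{-1}\notin M$, then
\begin{align}
s\in H\ &\Longrightarrow\ t\text{ inverts }s,\label{eq:H}\\
s\in J\ &\Longrightarrow\ s^2=t^2\ \text{ or }\ st=ts.\label{eq:J}
\end{align}
Indeed, Lemma~\ref{lem:orbital}(a) shows that $s^g(t^g)^{-1}\in\{st^{-1},ts^{-1}\}$ for all $g\in G_1$. If $s\in H$, choose $g\in G_1$ with $t^g=t^{-1}$. Then $st\in\{st^{-1},ts^{-1}\}$, and $t^2\neq1$ forces $st=ts^{-1}$. This is~\eqref{eq:H}. If $s\in J$, then some $g\in G_1$ moves both $s$ and $t$, because a group is never the union of two proper subgroups. For this $g$ we obtain $s^{-1}t\in\{st^{-1},ts^{-1}\}$, which is~\eqref{eq:J}.

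We now find a subgroup $K\geq H$ satisfying the hypotheses of Lemma~\ref{lem:index2}.

\smallskip
Case 1: $H\nleq\Z(R)$.

Take $K=H$, and let $k\in K$. By~\eqref{eq:H}, an element $t\in R\setminus K$ inverts $k$ unless $t\in M$ or $kt^{-1}\in M$. This excludes at most $2|M|<r/6$ elements $t$.

\smallskip
Case 2: $H\leq\Z(R)$.

Since $|\Z(R)|+|M|<r$, there is a non-central element $t\notin M$, and then $t\in J$. Take $K=\Cen_R(t)$, a proper subgroup containing both $H$ and the non-central element $t$. By~\eqref{eq:J}, an element $s\in R\setminus K$ satisfies $s^2=t^2$ unless $s\in M$ or $st^{-1}\in M$, which excludes at most $2|M|$ elements $s$. Let $k\in K$. As $s\mapsto ks$ permutes $R\setminus K$, all but at most $4|M|<r/6$ elements $s\in R\setminus K$ satisfy $(ks)^2=t^2=s^2$. For these we have $ksk=s$, that is, $s$ inverts $k$.

\smallskip
In both cases Lemma~\ref{lem:index2} applies. As $H\leq K$ and $|M|<r/2$, there exists $x\in J\setminus K$. This element inverts every element of the abelian subgroup $K$ of index $2$. In particular it inverts $x^2\neq1$, and so has order $4$. Therefore $R$ is generalized dicyclic, a contradiction.
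\end{proof}

\section{Reduction}\label{sec:reduction}

Fix a set $X$ as in Lemma~\ref{lem:basis}, and for each $x\in R$ fix $u_x,v_x\in X$ with $x=v_xu_x^{-1}$. For $g\in\Sym(R)$, define a map $\varphi_g\colon R\to R$ by
\[
\varphi_g(x)=v_x^{\,g}\,(u_x^{\,g})^{-1},
\]
and let $\Phi=\{\varphi_g:g\in\Sym(R)\}$. No connection set is involved in the definition of $\Phi$. Since $\varphi_g$ is determined by the restriction of $g$ to $X$, we have
\begin{equation}\label{eq:Phi}
|\Phi|\leq r^{|X|}\leq2^{4\sqrt{r}\log_2^{3/2}r}.
\end{equation}
Moreover, for every $S\subseteq R$,
\begin{equation}\label{eq:respect}
g\in\Aut(\Cay(R,S))\ \Longrightarrow\ \varphi_g\text{ respects }S,
\end{equation}
because $x\in S$ says that $(u_x,v_x)$ is an arc, while $\varphi_g(x)\in S$ says that its image under $g$ is an arc.

\begin{proposition}\label{prop:reduction}
Let $R$ be non-exceptional, and let $S$ be an inverse-closed subset of $R$ such that $\Cay(R,S)$ is not a GRR. Then $S$ is respected by some $\varphi\in\Phi$ such that $\varphi(x)\notin[x]$ for at least $r/72$ elements $x$ of $R$.
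\end{proposition}

\begin{proof}
Let $G=\Aut(\Cay(R,S))>R$, and choose $g\in G$ uniformly at random. By Lemma~\ref{lem:orbital}(a), $\varphi_g(x)$ is uniformly distributed on $x^{G_1}$ for each $x\in R$. If $x\in M(G)$, then this orbit has at least one element outside $[x]$ and at most two inside, so $\varphi_g(x)\notin[x]$ with probability at least $1/3$. By Proposition~\ref{prop:moved}, the expected number of $x$ with $\varphi_g(x)\notin[x]$ is therefore at least $|M(G)|/3\geq r/72$. Some $g\in G$ attains at least this number, and $\varphi_g$ respects $S$ by~\eqref{eq:respect}.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:count}, a map $\varphi$ with $\varphi(x)\notin[x]$ for at least $r/72$ elements $x$ respects at most $2^{\mathbf{c}(R)-r/288}$ inverse-closed sets. Hence Proposition~\ref{prop:reduction} and~\eqref{eq:Phi} give
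\[
1-P(R)\leq|\Phi|\cdot2^{-\frac{r}{288}}\leq2^{-\frac{r}{288}+4\sqrt{r}\log_2^{3/2}r}.
\]
The right-hand side is at most $2^{-r/300}$ once $r$ exceeds an absolute constant.
\end{proof}

The corollaries are deduced in the same way as in~\cite{XZ}.

\begin{proof}[Proof of Corollary~\ref{cor:unlabeled}]
If two GRRs $\Cay(R,S)$ and $\Cay(R,S')$ are isomorphic, then some isomorphism between them fixes $1$. It normalizes their common automorphism group $R$, and so is an automorphism of the group $R$ taking $S$ to $S'$. Thus $|\GRR(R)|\geq2^{\mathbf{c}(R)}P(R)/|\Aut(R)|$. Also $|\Aut(R)|\leq2^{\log_2^2r}$, since $R$ is generated by at most $\log_2r$ elements. At most $2^{\mathbf{c}(R)}(1-P(R))$ classes in $\CG(R)$ lie outside $\GRR(R)$, and so Theorem~\ref{thm:main} yields
\[
1-\frac{|\GRR(R)|}{|\CG(R)|}\leq2^{\log_2^2r}\cdot\frac{1-P(R)}{P(R)}\leq2^{-\frac{r}{288}+o(r)}.\qedhere
\]
\end{proof}

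\begin{proof}[Proof of Corollary~\ref{cor:normal}]
GRRs are normal, so Theorem~\ref{thm:main} covers the non-exceptional groups. For the others we quote two results, which are used nowhere else in this paper. The proportion of inverse-closed $S$ with $|\Aut(\Cay(R,S))|\neq2r$ is at most $2^{-r/24+2\log_2^2r+2}$ if $R$ is abelian of exponent greater than $2$~\cite[Theorem~1.7]{DSV}. It is at most $2^{-r/48+2\log_2^2r+5}$ if $R$ is generalized dicyclic and not of the form $\mathrm{Q}_8\times\mathrm{C}_2^m$~\cite[Theorem~1.5]{MSV}. Both bounds are below $2^{-r/300}$ for large $r$, and a subgroup of index $2$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DRR}]
Suppose that $G=\Aut(\Cay(R,S))>R$, and choose $g\in G$ uniformly at random. By Lemma~\ref{lem:orbital}, at least $r/2$ elements $x$ are moved by $G_1$, and each of them satisfies $\varphi_g(x)\neq x$ with probability at least $1/2$. So, by~\eqref{eq:respect}, $S$ is respected by some $\varphi\in\Phi$ with $\varphi(x)\neq x$ for at least $r/4$ elements $x$. For any such $\varphi$, the graph on $R$ that joins each $x$ to $\varphi(x)$ has at most $r-r/8$ components, whence $\varphi$ respects at most $2^{r-r/8}$ subsets of $R$. The result now follows from~\eqref{eq:Phi}.
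\end{proof}

\end{document}
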